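# Stable minimal Plateau surfaces without area bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a complete, two-sided, stable minimal Plateau surface in $\mathbb R^3$ is flat, with no assumption on its area growth. More generally, finite Morse index implies finite total curvature, finite topology and quadratic area growth. This extends the theorems of Fischer-Colbrie–Schoen, do Carmo–Peng, Pogorelov and Fischer-Colbrie to soap films with $Y$ and $T$ singularities. We also show, without two-sidedness, that a stable minimal Plateau surface of density less than $2$ at infinity is a plane, a $Y$ or a $T$.

## 1. Introduction

Let $Y$ be the union of three half-planes meeting at $120^\circ$, and let $T$ be the cone over the edges of a regular tetrahedron. A *minimal Plateau surface* is a nonempty closed set $\Sigma\subset\mathbb R^3$ with two properties. Near each point it is the image of a plane, $Y$ or $T$ under a $C^{1,\beta}$ diffeomorphism whose differential at that point is orthogonal. Its regular part is minimal. In particular, $\Sigma$ is complete and properly embedded.

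We call the components of the regular set *faces*, the $Y$-curves *edges*, the $T$-points *vertices*, and the components of $\mathbb R^3\setminus\Sigma$ *cells*. We call $\Sigma$ *two-sided* if it defines a cell structure in the sense of Bernstein and Maggi [BM]. This means that there are finitely many cells, and that near each point the local complementary regions lie in different cells.

Faces are smooth up to the edges [KNS]. Schauder estimates give $|A|=O(r^{\beta-1})$ at distance $r$ from a vertex, so the curvatures below are locally integrable.

Along an edge with unit tangent $\mathbf t$, the three faces have outer conormals $\tau_i$, normals $\nu_i=\mathbf t\times\tau_i$ and geodesic curvatures $k_i=-\mathbf t'\cdot\tau_i$. Each of these triples sums to zero. The second variation of area is [W1, W2]
$$
Q(\phi)=\int_\Sigma\big(|\nabla\phi|^2+2K\phi^2\big)\,dA+\int_{\rm edges}\sum_{i=1}^3k_i\phi_i^2\,ds,\qquad 2K=-|A|^2. \tag{1}
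$$
Here $\phi\nu$ is a compactly supported normal field, Lipschitz on each face, with $\phi_1+\phi_2+\phi_3=0$ on the edges. Stability and Morse index refer to $Q$.

### Previous results

A complete two-sided stable smooth minimal surface in $\mathbb R^3$ is a plane [FS, dCP, P]. If it has finite index, it has finite total curvature [F]. Neither theorem needs an area bound. Bernstein and Maggi [BM] asked how much of the classical theory extends to Plateau surfaces.

Wang [W1, W2] proved that an orientable stable minimal Plateau surface is flat *if it has quadratic area growth*. Matinpour's work on index one [M] makes the same growth assumption. For minimizers, Caselli and Lihn [CL] recently completed the work of Taylor [T] and David [D] by proving that every entire Almgren-minimizing surface in $\mathbb R^3$ is a plane, a $Y$ or a $T$.

### New results

**Theorem 1.** *Every two-sided stable minimal Plateau surface in $\mathbb R^3$ is flat.*

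The flat surfaces are listed in [W2, Corollary 1.4]. They are the products $N\times\mathbb R$ with $N$ a planar stationary network, the cone $T$, and a surface with two vertices made from two copies of $T$.

**Theorem 2.** *Let $\Sigma$ be a two-sided minimal Plateau surface of finite Morse index. Then $\Sigma$ has finitely many vertices, edges and faces, every face has finite topology, and*
$$\int_\Sigma|A|^2<\infty,\qquad \sup_{R>0}R^{-2}\,|\Sigma\cap B_R|<\infty .$$

**Theorem 3.** *Let $\Sigma$ be a stable minimal Plateau surface, not necessarily two-sided, with $\lim_{R\to\infty}|\Sigma\cap B_R|/\pi R^2<2$. Then $\Sigma$ is a plane, a $Y$ or a $T$.*

Entire Almgren minimizers satisfy the hypotheses of Theorem 3 by [T, D]. So the classification in [CL] holds with minimality replaced by stability and a density bound.

The finiteness of the number of cells is necessary in Theorem 2. The product of a honeycomb with a line is stable and has cubic area growth. Wang's theorem allows infinitely many cells, and I do not prove flatness for infinitely many cells without a growth assumption. Nor do I treat one-sided surfaces of higher density.

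### The difficulty and the method

Wang tests (1) on the boundary of each cell and sums over the cells. The edge terms cancel only if all cells use the same cutoff function. Classical methods control the *intrinsic* area growth of each cell boundary, but this does not produce a common cutoff. The usual curvature estimates are also unavailable, because faces can be arbitrarily thin and an edge could fold back along itself many times.

We therefore work with conformal parametrizations and $L^2$ curvature only. The main step (Section 5) shows that, far out and at every scale, edges become straight and at most three strands can collapse together. It follows that each end of a cell boundary is conical or is a thin tube (Section 6). An Euler characteristic argument ties every tube to a conical end and gives the extrinsic area bound (Section 7). Theorem 3 is proved independently in Section 8.

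## 2. The boundary of a cell

In Sections 2–7, $\Sigma$ is two-sided and has finite index. Hence $Q\ge0$ for variations supported outside some compact set.

Let $S$ be a component of the boundary of a cell $\Omega$. It is a properly embedded, piecewise smooth surface whose faces meet at interior angle $2\pi/3$. It divides $\mathbb R^3$ into an *inner side*, which contains $\Omega$, and an outer side. Let $\nu$ be the inner normal. The outer sides of different components of $\partial\Omega$ are disjoint, and each contains a cell. So there are only finitely many such surfaces $S$.

With its length metric, $S$ is a complete surface of bounded integral curvature [Re]. Its curvature measure is
$$\omega=K\,dA+(k_1+k_2)\,ds+\vartheta\sum_{p\ \rm vertex}\delta_p,\qquad \vartheta=2\pi-3\arccos(-\tfrac13)>0 .$$
Away from the vertices the metric is Lipschitz. Thus isothermal coordinates are $C^1$, the edges are $C^1$ curves in them, and the metric $e^{2u_0}|dz|^2$ satisfies $-\Delta u_0=\omega$.

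Following [W2], use the variation equal to $f\nu$ on $S$ and to $0$ elsewhere. For Lipschitz $f$ compactly supported outside a fixed compact set, (1) gives
$$
\int_S|\nabla f|^2+\int_Sf^2\,d\omega\ \ge\ \int_Sf^2\,d\sigma,\qquad \sigma:=|K|\,dA+\vartheta\sum_p\delta_p. \tag{2}
$$

**Lemma 4.** *A noncompact $S$ has finite topology, finitely many vertices, and $\int_S|K|<\infty$. Each end has an isothermal parametrization by $\{|z|>1\}$ in which the metric is*
$$e^{2u}g_0,\qquad g_0=|z|^{2a-2}|dz|^2,\quad a\in\mathbb R,\quad u=v+p .$$
*Here $\int|\nabla v|^2<\infty$, the function $p$ is superharmonic, and, in the coordinate $z$,*
$$R^{-1}\int_{R<|z|<2R}|\nabla p|\to0\qquad(R\to\infty).$$

*Proof. Step 1: intrinsic growth.* Let $r$ be the distance in $S$ from a fixed point, let $B^S_R=\{r<R\}$, and let $f_R=(1-r/R)_+$. If $B^S_{r_0}$ carries $N$ independent classes of $H_1(S;\mathbb R)$, then for $R>r_0$
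$$
\int f_R^2\,d\omega\le2\pi-2\pi N(1-r_0/R)^2-2R^{-2}|B_R^S|. \tag{3}
$$
For smooth metrics this is Pogorelov's argument; see [BC]. The length $L(r)$ of $\partial B_r^S$ satisfies $L'\le2\pi\chi(B_r^S)-\omega(B_r^S)$ as a distribution. One integrates this against $-(f_R^2)'$, using $\chi\le1$ for all $r$ and $\chi\le1-N$ for $r\ge r_0$. The inequality passes to $S$ by mollifying the conformal factor, because distances then converge locally uniformly and area and curvature converge weakly [Re].

Apply (2) to $\eta f_R$, where the fixed cutoff $\eta$ vanishes on a large compact set and equals $1$ near infinity. Since $\int|\nabla f_R|^2=R^{-2}|B_R^S|$, we get
$$R^{-2}|B^S_R|+\int f_R^2\,d\sigma+2\pi N(1-r_0/R)^2\le C .$$
Hence $\sigma$ is finite, $S$ has finite topology, and $|B_R^S|\le CR^2$. By the logarithmic cutoff argument, each end is conformally a punctured disc.

*Step 2: a finite measure.* Choose the ends so that they contain no vertices and (2) holds on them. As in [FS], there is a positive solution of $\Delta w=(\omega-\sigma)w$ on each end. The usual exhaustion argument applies, because the potential is locally the divergence of a bounded field, so that Harnack's inequality holds. Set
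$$\mu:=\sigma+|\nabla\log w|^2dA=\omega-\Delta\log w .$$
For $f=\eta f_R$ supported in the ends,
$$\int f^2d\mu=\int f^2d\omega+2\int f\,\nabla f\cdot\nabla\log w\le C+\frac12\int f^2d\mu ,$$
by (3) and Step 1. So $\mu$ is finite after we shrink the ends.

*Step 3: the harmonic part.* On an end $\{|z|>1\}$ we have $-\Delta(u_0+\log w)=\mu$. Put
$$P(z)=-\frac1{2\pi}\int\log|1-z/y|\,d\mu(y).$$
Then $h=u_0+\log w-P$ is harmonic. Write $z=e^{t+i\theta}$ and $U=u_0+t$, so that $dA=e^{2U}dt\,d\theta$. In this step we measure subsets of $Z_\Lambda=\{1<t<\Lambda\}$ by $dt\,d\theta$.

Let $\ell=\log(2+r)$. For $s\ge1$, Step 1 shows that $\min(\ell,s)$ has Dirichlet energy at most $Cs$. It is also uniformly bounded on $\{t=1\}$. The Sobolev embedding into $L^4$ therefore gives
$$|\{\ell\ge s\}\cap Z_\Lambda|\le C\Lambda^Cs^{-2}.$$
Step 1 also gives $|\{U>2s,\ \ell<s\}|\le Ce^{-2s}$. Hence $\int_{Z_\Lambda}U^+\le C\Lambda^C$.

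The $L^1(Z_\Lambda)$ norms of $\log w$ and $P$ grow polynomially as well, so $\int_{Z_\Lambda}h^+$ does. The circular means of $h$ are affine in $t$, so $\int_{Z_\Lambda}|h|$ grows polynomially too. Thus $h$ has no exponentially growing Fourier modes. That is, $h=c\log|z|+h_0$ with $h_0$ harmonic at infinity.

Let $m$ be the mass of $\mu$ on this end. Set
$$a=1+c-\frac m{2\pi},\qquad v=h_0-\log w,\qquad p=P+\frac m{2\pi}\log|z|.$$
Then
$$\nabla p(z)=-\frac1{2\pi}\int\Big(\frac{z-y}{|z-y|^2}-\frac z{|z|^2}\Big)d\mu(y),$$
and the last assertion follows by dominated convergence. ∎

## 3. Rescaling an end

Fix an end of $S$. Let $x$ be its position map into $\mathbb R^3$ and let $\Gamma$ be the union of its edges. Discs, distances and lines in the end refer to the flat metric $g_0$. Put $\rho(z)=|z|^a$. For some $c_0>0$ and all large $|z|$, the disc $D(z,c_0\rho(z))$ is an embedded Euclidean disc.

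A *rescaling* is a sequence $\psi_j$ of one of two kinds.

* A *blow-up* consists of injective similarities from discs exhausting $\mathbb C$ into the end, with $\psi_j(0)=z_j\to\infty$ and ratio $r_j=o(\rho(z_j))$.
* A *blow-down* is $\psi_j(\zeta)=R_j\zeta$ on $(\mathbb C\setminus\{0\},g_0)$, with $R_j\to\infty$.

We pass to subsequences freely.

**Lemma 5.** *For every rescaling there are $\lambda_j>0$ and $x_j\in S$, with $|x_j|\to\infty$, such that the maps*
$$X_j=(x\circ\psi_j-x_j)/\lambda_j$$
*have conformal factors $e^{u_j}\to1$ in $L^q_{\rm loc}$ for all $q<\infty$. They converge locally uniformly to a $1$-Lipschitz map $X$. Let $E$ be the local Hausdorff limit of $E_j=\psi_j^{-1}(\Gamma)$. Off $E$ the convergence is smooth, and $X$ is locally an affine isometric embedding.*

*Proof.* Subtract constants from $v\circ\psi_j$ and $p\circ\psi_j$. The first then tends to $0$ in $W^{1,2}_{\rm loc}$.

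The second is superharmonic, and we claim that it tends to $0$ in $L^1_{\rm loc}$. For blow-downs this follows from Lemma 4 and Poincaré's inequality. So at scale $\rho$ it is locally the logarithmic potential of a measure of mass $o(1)$, plus a harmonic function tending to $0$. This description survives further magnification, up to additive constants, which proves the claim for blow-ups.

Apply the Moser–Trudinger inequality to the first function and Jensen's inequality to the potential, as in [BrM]. This gives $e^{u_j}\to1$ in every $L^q_{\rm loc}$. Take $x_j$ to be the image of a fixed point of the domain. Morrey's embedding then gives uniform convergence.

Off $E$ the maps $X_j$ are harmonic, so they converge smoothly. The limit is an isometric minimal immersion of a flat domain, and hence is affine. ∎

For blow-downs we take $\lambda_j=\lambda(R_j)$, where $\lambda(R)=R^ae^{\bar u(R)}$ and $\bar u(R)$ is the mean of $u$ over $A_R=\{R\le|z|\le2R\}$. Then, locally uniformly in $s>0$,
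$$
\frac{\lambda(sR)}{\lambda(R)}\to s^a,\qquad \operatorname{diam}x(A_R)\le C\lambda(R),\qquad |x(A_R)|\le C\lambda(R)^2. \tag{4}
$$
The radial segments crossing $A_R$ have average length at most $C\lambda(R)$. If $a<0$, these lengths are summable over dyadic $R$, which contradicts completeness. Thus $a\ge0$.

## 4. Convexity from embeddedness

Suppose that in a flat rectangle with coordinates $(s,t)$ the set $E$ consists of finitely many segments $\{s=\text{const}\}$. Adjacent affine pieces of $X$ agree along these segments. Therefore
$$X(s,t)=c(s)+t\xi,$$
where $\xi$ is a unit vector and $c$ is a unit speed polygonal curve in $\xi^\perp$. Each side of $c$ has a limiting inner normal $\nu$.

**Lemma 6.**

*(a) We have $\nu(s)\cdot(c(s')-c(s))\ge0$ for all $s'$, whenever $\nu(s)$ is defined. In particular, at each corner $c$ turns towards $\nu$ through an angle in $[0,\pi]$.*

*(b) No two sides of $c$ with the same normal overlap.*

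*(c) If $E$ is a locally finite union of parallel lines in a blow-up, the total turning of $c:\mathbb R\to\xi^\perp$ is at most $\pi$.*

*Proof.* Let $S_j=(S-x_j)/\lambda_j$. The measure $|A|^2dA$ is finite on $S$, and $|x_j|\to\infty$. So the corresponding measures on $S_j$ tend to zero locally away from at most one point of $\mathbb R^3$.

The section of a face by a plane $\Pi$ with unit normal $n$ has curvature $|k|\le|A|/|n^\top|$. The function $1/|n^\top|$ is integrable over $n\in S^2$. By the coarea formula, Sard's theorem and Fatou's lemma, almost every plane $\Pi$ has the following properties along a subsequence:

* $\Pi$ misses the vertices of $S_j$ and is transverse to its faces and edges;
* $\int k^2\,ds\to0$ over the part of $S_j\cap\Pi$ in any bounded set;
* $\Pi$ meets the $X_j$-image of the rectangle in a set of bounded length.

No area bound on the whole of $S_j$ is needed here.

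Choose such a plane nearly orthogonal to $\xi$, so that $X^{-1}(\Pi)$ crosses the rectangle as a graph over $s$. We may assume that the two sides of the rectangle which it meets are disjoint from $E$. Then $X_j^{-1}(\Pi)$ contains an arc crossing the rectangle. Its image $\gamma_j$ has bounded length and converges smoothly away from the corners.

Let $O_j$ be the intersection of $\Pi$ with the inner side of $S_j$. All its corners are convex. Given $y,y'\in\gamma_j$, take a shortest path between them in $\overline{O_j}$. It has bounded length, its interior avoids the corners, and it is $C^{1,1}$. Its curvature vanishes inside $O_j$ and agrees almost everywhere with that of $\partial O_j$ on the contact set. By the Cauchy–Schwarz inequality its total curvature tends to $0$.

If $y$ is not a corner, the initial direction of this path has nonnegative inner product with $\nu(y)$. Hence, uniformly in such $y$ and in $y'$,
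$$
\nu(y)\cdot(y'-y)\ge-o(1)\,|y'-y|. \tag{5}
$$
Passing to the limit proves (a).

If (b) failed, two disjoint subarcs of $\gamma_j$ would converge in $C^1$ to the same segment with the same inner normal. We could then take $y$ on one and $y'$ on the other, with $y'-y$ pointing along the outer normal of that segment in $\Pi$. This contradicts (5).

For (c), first suppose that $c$ does not lie in a line. By (a) it runs monotonically along the boundary of its convex hull, and by (b) it does not go around more than once. It has infinite length, so the hull is unbounded and the total turning is at most $\pi$.

Now suppose that $c$ lies in a line and reverses direction twice. Let $\ell_1,\ell_2,\ell_3$ be the lengths of three consecutive monotone runs, with $\ell_2<\infty$. By (b), $\ell_1+\ell_3\le\ell_2$. So $\ell_3$ is finite, and likewise $\ell_2+\ell_4\le\ell_3$. This is impossible. ∎

## 5. The edges straighten

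Fix a small absolute constant $\delta\le10^{-3}$. Call a disc $D(z,r)$ *regular* if the edges in it are covered by at most three pairwise disjoint subarcs $\gamma_i:[-2r,2r]\to\Gamma$ satisfying
$$|\gamma_i(s)-z-b_i-se|\le\delta r .$$
Here $e$ is a unit vector independent of $i$, and $b_i\perp e$. The same definition applies to $E_j$. Call a rescaling *tame* if every compact set has an $r_0>0$ such that, for large $j$, all discs centred in that set with radius at most $r_0$ are regular.

In a tame rescaling, a subarc of small diameter $d$ lies in a single $\gamma_i$ of a regular disc of radius $2d$. It is therefore within $4\delta d$ of its chord, and $d$ is at most twice the length of the chord. Repeated bisection gives equicontinuous parametrizations of the arcs $\gamma_i$. So we may assume that they converge uniformly to simple arcs, for a countable family of regular discs covering the domain.

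For $y\in E$, the *strands* at $y$ are those arcs of a regular disc around $y$ whose limits contain $y$. Their number $m\in\{1,2,3\}$ is the *multiplicity* of $y$. It does not depend on the disc.

**Proposition 7.** *In a tame rescaling, let $y\in E$ have multiplicity $m$. Near $y$, all the limit strands coincide with one straight segment. Across it, $X$ folds towards $\nu$ through the angle $m\pi/3$.*

*Proof.* Take $y=0$. We use induction on $m$, over all tame rescalings.

The strands are disjoint, so we can order them from bottom to top, and their limits do not cross. Near $0$, the map $X$ equals an affine map $L_-$ below the bottom limit strand and an affine map $L_+$ above the top one. Let $\nu_\pm$ be the corresponding normals.

*Step 1: the limit strands coincide near $0$.* Suppose not, so that $m\ge2$. Let $Z$ be their common intersection. They traverse $Z$ in the same order, and by induction they are locally straight off $Z$. If two points of $Z$ near $0$ bounded a gap in $Z$, every strand would join them by the same segment, which is a contradiction. So near $0$ the set $Z$ is either $\{0\}$ or an arc ending at $0$.

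On one side, say the right, the limit strands are therefore segments leaving $0$ in directions $e(\theta_i)=(\cos\theta_i,\sin\theta_i)$, where
$$\theta_1\le\dots\le\theta_m,\qquad\theta_1<\theta_m .$$
On the left they either all coincide, or are segments in directions $-e(\theta_i')$ with $\theta_1'\ge\dots\ge\theta'_m$. Small discs are regular, so after a rotation all these angles are $O(\delta)$.

Orient the plane so that the frame $F=(dX,\nu)$ lies in $SO(3)$. Identify the plane with the span of the quaternions $\mathbf i,\mathbf j$. Cross the right-hand segments from bottom to top. By induction, the rotation $F_-^{-1}F_+$ is represented by the unit quaternion
$$q=\prod_{i=1}^m\Big(\cos\frac\pi6+e(\theta_i)\sin\frac\pi6\Big).$$
For $m=2,3$, its $\mathbf k$-component is
$$
\frac14\Big(\cos\frac\pi6\Big)^{m-2}\sum_{i<l}\sin(\theta_l-\theta_i)>0. \tag{6}
$$

If the left strands coincide, then $L_+=L_-$ on a nontrivial arc. So $F_-^{-1}F_+$ fixes a nonzero vector of the plane, and the $\mathbf k$-component of $q$ vanishes. This contradicts (6).

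Otherwise, crossing on the left gives a quaternion $q'=\pm q$ with nonpositive $\mathbf k$-component. Both $q$ and $q'$ are within $O(\delta)$ of $\cos\frac{m\pi}6+\mathbf i\sin\frac{m\pi}6$. So $q=q'$, which again contradicts (6).

*Step 2: the normals $\nu_\pm$ persist to small scales at a typical point.* Let $\varepsilon_j\to0$ be positive upper bounds for $\int|K|\,dA$ over a fixed disc around $0$. By Vitali's lemma, the points $y$ for which
$$\int_{D(y,r)}|K|\,dA>\varepsilon_j^{1/2}r\quad\text{for some small }r$$
are covered by discs whose radii sum to at most $5\varepsilon_j^{1/2}$. So there are points $y_j\to0$ on the first strand that are not of this kind.

Let $d_j$ be the largest distance from $y_j$ to one of the other strands, with $d_j=0$ if $m=1$. Then $d_j\to0$. Fix a small $r_1>0$, and let $r>0$ satisfy $d_j/\delta\le r\le r_1$.

Any point of a strand in $D(y_j,r)$ is joined to $\overline D(y_j,d_j)$ by a subarc contained in $D(y_j,4r)$. The latter disc is regular. Hence $E_j\cap D(y_j,r)$ lies within $9\delta r$ of a line through $y_j$. Let $H_r^\pm$ be the two parts of $D(y_j,r/2)$ at distance greater than $r/20$ from this line. They lie on opposite sides of the strands, and $H_r^\pm$ meets $H^\pm_{r/2}$ when both are defined.

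A holomorphic map from a disc to $S^2$ with small area $\varepsilon$ oscillates by $O(\varepsilon^{1/2})$ on the concentric half disc. Applied to the Gauss map, this gives
$$\operatorname{osc}_{H^\pm_r}\nu\le C\varepsilon_j^{1/4}r^{1/2}.$$
Summing over dyadic scales, we obtain
$$
\nu=\nu_\pm+o(1)\ \text{ on }H_r^\pm,\quad\text{uniformly for }d_j/\delta\le r\le r_1. \tag{7}
$$

*Step 3: the angle between $\nu_+$ and $\nu_-$ is $m\pi/3$.* If $m=1$, let $r\to0$ in (7). The inner normals of the two faces at $y_j$ make the angle $\pi/3$.

If $m\ge2$, magnify around $y_j$ by $1/d_j$. This is a tame blow-up with $m$ strands. All the limit strands meet the closed unit disc, and not all of them pass through $0$. By Step 1, their common intersection is open and closed in the first strand, so it is empty.

By induction, each limit strand is then a full line, and any two are equal or disjoint. The folds are parallel, have the same sense, and add up to $m\pi/3\le\pi$. By (7) with $r=d_j/\delta$, the two outer half-planes have normals $\nu_\pm$. This proves Step 3.

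In particular $dL_+\ne dL_-$. Since $L_+=L_-$ on the common limit strand, that strand lies in a line. Lemma 6(a) gives the sense of the fold. ∎

**Proposition 8.** *There is $c_1>0$ such that, for all large $|z|$, every disc $D(z,r)$ with $r\le c_1\rho(z)$ is regular. Consequently every rescaling is tame.*

*Proof.* Let $r(z)$ be the supremum of those $r\le c_0\rho(z)$ for which all discs $D(z,r')$ with $r'\le r$ are regular. Since $\Gamma$ is a $C^1$ submanifold, $r(z)$ is locally bounded below.

Suppose that $r(z_j)/\rho(z_j)\to0$ with $z_j\to\infty$. Choose $M_j\to\infty$ with $M_jr(z_j)/\rho(z_j)\to0$. Whenever $D(z_j,M_jr(z_j))$ contains a point at which $r<r(z_j)/2$, replace $z_j$ by that point. The total displacement is $o(\rho(z_j))$, so the process stops. We may thus assume that $r\ge r(z_j)/2$ on $D(z_j,M_jr(z_j))$.

The blow-up at $z_j$ with ratio $r(z_j)$ is tame. By Proposition 7, $E$ is a locally finite union of disjoint lines, which are therefore parallel. A line of multiplicity $m$ contributes turning $m\pi/3$. By Lemma 6(c), the multiplicities sum to at most three.

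On compact sets, a line of multiplicity $m$ is the uniform limit of $m$ disjoint arcs, obtained by joining overlapping strands. Hence for large $j$ all discs $D(0,r)$ with $\frac12\le r\le2$ are regular. This contradicts the definition of $r(z_j)$. ∎

## 6. Conical and cylindrical ends

In a blow-down, Propositions 7 and 8 show that $E$ is a locally finite union of disjoint maximal geodesics of $g_0$. The map $X$ sends each of them isometrically into a straight line. So none is closed. It follows that $|z|$ has no local maximum along any of them.

**Lemma 9.** *Outside a compact set, $\Gamma$ consists of finitely many disjoint divergent arcs, which we call rays. In every blow-down, each ray converges to a single geodesic running from $0$ to $\infty$.*

*Proof.* Fix $\varepsilon>0$. For large $R$, no subarc of $\Gamma$ has $\max|z|=R$ and both endpoints in $\{|z|\le(1-\varepsilon)R\}$. Otherwise, blowing down at the maximum points would give a geodesic in $E$ with a local maximum of $|z|$. The same argument excludes closed components with large $\max|z|$.

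So every component of $\Gamma$ that reaches far enough is unbounded. Each divergent end of a component crosses all large circles $\{|z|=R\}$. Such a circle is covered by a bounded number of regular discs, so there are only finitely many rays.

After a ray reaches $|z|=R$ with $R$ large, it never returns to $|z|=(1-\varepsilon)R$. Its part in $\{R/M\le|z|\le MR\}$ therefore lies in one subarc contained in a slightly larger annulus. This subarc is made of boundedly many overlapping strands, and it converges to a single geodesic segment. ∎

Call a ray *asymptotically straight* if every sequence of its subarcs $I_j$ going to infinity lies within $o(\operatorname{diam}I_j)$ of the chords of $I_j$. Diameters and chords are taken in $\mathbb R^3$.

This property always holds for those sequences on which $\log|z|$ has bounded oscillation. Indeed, rescale at the $g_0$-diameter of $I_j$. The arcs converge monotonically to a nondegenerate geodesic segment, and $X$ maps it isometrically into a line.

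Call the end *conical* if $a>0$ and *cylindrical* if $a=0$.

**Lemma 10.** *A conical end has quadratic area growth in $\mathbb R^3$, and its rays are asymptotically straight.*

*Proof.* In the cone $(\mathbb C\setminus\{0\},g_0)$, geodesics from $0$ to $\infty$ are radial. Thus a blow-down limit $X$ extends to the vertex and maps every radial line isometrically onto a half-line from $X(0)$.

By (4), for large $R$ the image of $\{1<|z|\le\varepsilon R\}$ lies within $C\varepsilon^{a/2}\lambda(R)$ of the origin. Hence $X(0)$ is the limit of the rescaled origins, and
$$|x|=(1/a+o(1))\,\lambda(R)\quad\text{on }|z|=R .$$
Summing the areas in (4) over dyadic annuli gives quadratic growth.

It remains to consider subarcs $I_j$ on which the oscillation of $\log|z|$ tends to infinity. Blow down at $R_j=\max_{I_j}|z|$. The rescaled images converge monotonically to a segment starting at $X(0)$, as required. ∎

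**Lemma 11.** *A cylindrical end has at least six rays. If one of them is asymptotically straight, then all are, and the end has quadratic area growth in $\mathbb R^3$.*

*Proof.* Lift a blow-down to the universal cover of the cylinder. The set $E$ is nonempty, since an affine isometric embedding is not periodic. It consists of parallel lines, so $X=c(s)+t\xi$. Periodicity of $X\cdot\xi$ forces the deck translation to be orthogonal to these lines. Thus $c$ is closed. If there are $n$ rays, the total turning $n\pi/3$ of $c$ is a positive multiple of $2\pi$. So $n\ge6$.

We have also shown the following. For fixed $M$ and large $R$, the region $|\log(|z|/R)|\le M$ is close, at scale $\lambda(R)$, to a straight prism of length $2M\lambda(R)$ and perimeter $2\pi\lambda(R)$. The rays run along this prism.

Let $\gamma$ be an asymptotically straight ray. Let $I_j$ be subarcs of another ray, going to infinity, on which the oscillation of $\log|z|$ tends to infinity. Choose subarcs $J_j\subset\gamma$ whose endpoints have the same values of $|z|$. Let $\Lambda_j$ be the largest value of $\lambda$ over this range.

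The arcs $I_j$ and $J_j$, and their endpoints, are within $C\Lambda_j$ of each other. The prism description gives $\operatorname{diam}J_j/\Lambda_j\to\infty$. So asymptotic straightness passes from $\gamma$ to the other ray.

For the area bound, discard an initial part of $\gamma$ so that every subarc $I$ lies within $\frac1{100}\operatorname{diam}I$ of its chord. Then $\operatorname{diam}I$ is at most $1.03$ times the length of the chord. Cutting $I$ on the bisecting plane of its chord gives two arcs of diameter at most $0.6\operatorname{diam}I$.

By iteration, $I$ contains at most $2^{i+1}$ non-overlapping subarcs of diameter greater than $0.6^i\operatorname{diam}I$. Since $2\cdot0.6^2<1$, any non-overlapping subarcs $I_k\subset I$ satisfy
$$
\sum_k(\operatorname{diam}I_k)^2\le C(\operatorname{diam}I)^2. \tag{8}
$$

Let $I_k$ be the part of $\gamma$ between its first visits to $|z|=2^k$ and $|z|=2^{k+1}$. Its diameter is comparable to $\lambda_k=\lambda(2^k)$. The annulus $x(A_{2^k})$ has area at most $C\lambda_k^2$ and lies within $C\lambda_k$ of $I_k$.

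Let $y_0$ be the initial point of $\gamma$. The part of $\gamma$ preceding $I_k$ has diameter much larger than $\lambda_k$. By the chord bound, $\lambda_k=o(\operatorname{dist}(y_0,I_k))$. Hence, for large $R$, the arcs $I_k$ whose annuli meet $B_R$ all lie in an initial subarc of diameter at most $CR$. By (8), these annuli have total area at most $CR^2$. ∎

## 7. Proofs of Theorems 1 and 2

*Proof of Theorem 2.* There are finitely many surfaces $S$, and they cover $\Sigma$. Lemmas 4 and 9 give all the assertions except the area bound. By Lemmas 10 and 11, it remains to show that every cylindrical end has an asymptotically straight ray.

The rays of an end cut it into *strips*, up to a compact set. Each strip represents an end of a face, so it belongs to exactly two ends of cell boundaries. Each ray belongs to exactly three.

Build a closed surface $G$ as follows. Take an $n$-gon for each end with $n>0$ rays, with corners corresponding to rays and sides corresponding to strips. Glue two sides when they represent the same strip. Three polygons meet at each vertex of $G$.

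We claim that every component of $G$ contains the polygon of a conical end. Otherwise all its polygons have $n\ge6$, so its Euler characteristic is
$$\sum(1-n/6)\le0 .$$
Its first homology mod $2$ is then nonzero. By Poincaré duality, there are a mod $2$ cycle of sides and a closed path through the polygons that crosses this cycle an odd number of times.

The strips in the cycle form a locally finite mod $2$ chain $W$ in $\mathbb R^3$ whose boundary lies in a ball $B$. The closed path is realized by a loop outside $B$. To construct it, join points of the relevant strips far out within each end, and push the joining arcs slightly into the corresponding cell. This loop meets $\Sigma$ only at the chosen crossings, so it crosses $W$ an odd number of times. That is impossible, because $\mathbb R^3\setminus B$ is simply connected. The claim follows.

The rays of a conical end are asymptotically straight. By Lemma 11, this property spreads from polygon to polygon through each component of $G$. Hence every end has quadratic area growth. ∎

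*Proof of Theorem 1.* By Theorem 2, $\Sigma$ has quadratic area growth, and we finish as in [W2]. Given a compactly supported Lipschitz function $f$ on $\mathbb R^3$, apply stability to the variation $f\nu$ on each $S$ and sum. Every face occurs twice, and the edge terms cancel because $k_1+k_2+k_3=0$. Thus
$$\int_\Sigma|A|^2f^2\le\int_\Sigma|\nabla f|^2 .$$
Logarithmic cutoff functions give $A\equiv0$. ∎

## 8. Proof of Theorem 3

The test functions in this section come from Ros's work on smooth one-sided surfaces [Ro]. The new point is that they satisfy the triple junction condition and that their edge terms cancel.

*Step 1: reduction.* Every tangent cone at infinity is a cone over a geodesic net in $S^2$ [AA]. The density bound forces the net to have multiplicity one, only triple junctions, and length less than $4\pi$. By the classification of such nets (see [T]), the cone is a plane, a $Y$ or a $T$.

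By the regularity theorems of Allard [A] and Simon [S], together with elliptic regularity, rescalings of $\Sigma$ converge smoothly away from the origin, face by face up to the edges.

If some point of $\Sigma$ has density equal to the density at infinity, the monotonicity formula shows that $\Sigma$ is the corresponding cone. This leaves one case to exclude: all tangent cones at infinity are copies of $T$, and $\Sigma$ has no vertex.

In this case, outside a large ball, $\Sigma$ has four rays and four complementary chambers. Some edge joins two of the rays, and the cells adjacent to an edge do not change along it. Hence two chambers lie in the same cell, as observed in [D].

Join these chambers by a proper curve in $\mathbb R^3\setminus\Sigma$. Linking with this curve defines a class in $H^1(\Sigma;\mathbb R)$ with nonzero period on a triangle of $\Sigma\cap\partial B_R$ for large $R$. By the conical structure at infinity, this class has a closed representative $\alpha_0$ with $|\alpha_0|\le C/(1+|x|)$.

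*Step 2: a harmonic form.* Let $\alpha_k$ minimize the $L^2$ norm on $\Sigma\cap B_{2^k}$ among the forms $\alpha_0+dh$, where $h\in W^{1,2}$ has matching traces on the edges. Its energy is $O(k)$.

The difference $\alpha_{k+1}-\alpha_k$ is the differential of a harmonic function. Apply Caccioppoli's inequality and Poincaré's inequality on the connected dyadic annuli of $\Sigma$. Hole filling gives a number $\kappa<1$ such that, for large $i\le k$,
$$\int_{\Sigma\cap B_{2^i}}|\alpha_{k+1}-\alpha_k|^2\le C\kappa^{k-i}k .$$
So the $\alpha_k$ converge to a harmonic form $\alpha$ with the same periods, and
$$
\int_{\Sigma\cap B_R}|\alpha|^2\le C\log R. \tag{9}
$$
The form $\alpha$ is smooth up to the edges. There $b=\alpha(\mathbf t)$ is common to the three faces, and the functions $c_i=\alpha(\tau_i)$ sum to zero.

*Step 3: Jacobi fields.* Let $V=\nu\times\alpha^\sharp$. On an edge, $V_i=b\tau_i-c_i\mathbf t$, so $V_1+V_2+V_3=0$. Thus each coordinate $V^l$ satisfies the junction condition. The field $V^l\nu$ does not depend on the sign of $\nu$, so no orientation is needed.

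On a face, $|\nabla V|^2=|\nabla\alpha|^2-K|\alpha|^2$. Bochner's formula therefore gives
$$|\nabla V|^2+2K|V|^2=\tfrac12\Delta|\alpha|^2 .$$
Along an edge, $\nabla\alpha(\mathbf t,\mathbf t)=b'+k_ic_i$ and $\nabla\alpha(\mathbf t,\tau_i)=c_i'-k_ib$. Since $\nabla\alpha$ is symmetric and trace free,
$$\tfrac12\partial_{\tau_i}|\alpha|^2+k_i|\alpha|^2=bc_i'-c_ib' .$$
The right side sums to zero over $i$. Hence, for every cutoff function $f$,
$$\sum_{l=1}^3Q(fV^l)=\int_\Sigma|\nabla f|^2|\alpha|^2 .$$

By (9), this tends to $0$ for the standard cutoffs between $B_R$ and $B_{2R}$. Since $Q\ge0$, the Cauchy–Schwarz inequality gives $Q(V^l,\phi)=0$ for every admissible $\phi$. In particular, $V$ satisfies the natural boundary condition:
$$
\partial_{\tau_i}V_i+k_iV_i\quad\text{is independent of }i. \tag{10}
$$

*Step 4: blow-down.* Let $e_k$ be the energy of $\alpha$ on the $k$-th dyadic annulus. By (9) and the maximal inequality, there are arbitrarily large $k$ with
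$$\sum_{|i-k|\le m}e_i\le C(m+1)\quad\text{for all }m\le k/2 .$$
Rescale at the radii $2^k$. We obtain a harmonic form $\alpha_\infty$ on $T\setminus\{0\}$ that has a nonzero period and satisfies (10). With $r=|x|$, it also satisfies
$$
|\alpha_\infty|\le C(1+|\log r|)^{1/2}/r. \tag{11}
$$

On $T$ we have $k_i=0$ and $\partial_{\tau_i}V_i=c_i'\tau_i+b'\mathbf t$. So (10) forces $c_i'=0$, and then (11) forces $c_i=0$.

On each of the six sectors of $T$, the form $\alpha_\infty$ is thus the differential of a harmonic function with Neumann boundary conditions. Expanding in a cosine series and using (11), we find that $\alpha_\infty$ is a multiple of $d\log r$ on each sector. All its periods on $T\cap S^2$ therefore vanish. This contradiction proves Theorem 3. ∎
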